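\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\define}[1]{\textit{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opn}{\mathit{open}}
\newcommand{\cls}{\mathit{closed}}
\newcommand{\qbit}{\mathit{qbit}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\spnewtheorem{convention}{Convention}{\itshape}{\rmfamily}
\newenvironment{proofof}[1]{\paragraph{{\it Proof of #1.}}}{\par}

\begin{document}

\title{The cost of simulating the quantum switch with classical control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Simulating the Quantum Switch with Classical Control}
\institute{}

\maketitle

\begin{abstract}
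  This paper determines how many calls to two unknown $d$-dimensional
  channels are needed to simulate the quantum switch by a program with
  classical control. For every fixed error strictly between $0$ and
  $1/2$, the answer is $\Theta(d^2)$. The best earlier lower bound
  known to us is $\Omega(d^{1/3})$. The proof has a parallel in the linking
  function of the quantum lambda calculus: we turn the links between
  calls into observables, and we show that quantum data remains
  uniquely referenced up to a constant factor. It follows that
  simulating two successive queries to a random dilation of a channel
  also costs $\Theta(d^2)$ calls.
\end{abstract}

\section{Introduction}

Our aim in this paper is to find the price that a classically
controlled program must pay to imitate quantum control over the order
of two operations. The basic example of such control is the
\define{quantum switch} of Chiribella, D'Ariano, Perinotti and
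Valiron~\cite{cdpv13}. This higher-order function takes two channels
$A$ and $B$ on a $d$-dimensional system, and applies them in an order
that is governed coherently by a qubit.

In a program with classical control, the data may be in superposition,
but the calls take place one after another. Such a program cannot
compute the switch with one call to each argument, although three
calls suffice when the arguments are unitary~\cite{cdpv13}. General
channels are much harder. Bavaresco et al.~\cite{bavaresco25} showed
that an exact simulation on $n$ qubits which calls one argument once
must call the other at least $2^n$ times. Cheng~\cite{cheng26} and
Li~\cite{li26} proved that no finite number of calls to both arguments
gives an exact simulation.

The natural measure of cost is therefore the number of calls needed
for a fixed error $\varepsilon$. Error $1/2$ is achieved with two
calls, by measuring the control qubit. For $0<\varepsilon<1/2$,
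Li~\cite{li26} proved a lower bound of $\Omega(d^{1/4})$ and an upper
bound of $O(d^2/\varepsilon)$, and Goldin~\cite{goldin26} proved a
lower bound of $\Omega(d^{1/3})$. To our knowledge, the exponent has
remained open between $1/3$ and $2$.

We show that the exponent is $2$. On $n$ qubits, every simulation with
fixed error below $1/2$ needs $\Omega(4^n)$ calls, however they are
divided between the two channels, and even if the channels are
promised to be equal. The same bound follows for the simulation of two
successive queries to a random dilation of a channel, for which
Goldin's lower bound was also $\Omega(d^{1/3})$.

The idea of the proof has a parallel in the quantum lambda calculus of
Selinger and Valiron~\cite{sv05}. There, a classical term points into
a quantum state through a \define{linking function}. The type system
lets a function of type $!(Q\multimap Q)$ be called many times, but
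each piece of quantum data is \define{uniquely referenced}. This
suggests that, however many calls are made, the input travels through
them along a single path, and forward in time. The switch would need
the same two calls to be traversed in both directions.

As it stands, this is only a picture, because gates can spread the
input over many registers. In the proof, we use
a family of projectors, which test whether the result of
one call is the argument of another. We prove that unique referencing
holds for these projectors up to a factor of $2$, and that backward
paths have small weight, as long as the number of calls is a small
multiple of $d^2$. We then choose random channels for which the
coherence of the simulator's output expands into a sum over chains of
calls. The shortest chains are the linear ones, which use each
argument once, and they need a backward path. The contributions of the
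longer chains decrease geometrically.

Several of our tools have earlier sources. The way we record calls is
the Choi representation of quantum networks~\cite{cdp09}, used in the
spirit of Zhandry's recording method~\cite{zhandry19}. The estimate
behind unique referencing is a form of the known spectrum of the
port-based teleportation operator~\cite{ssmh17,mhs23}, combined with a
tail bound of the kind used in weak Schur sampling~\cite{chw07}. The
device of mixing the arguments with a known channel appears
in~\cite{cheng26,li26}, and Li~\cite{li26} uses the fact that a single
reversed pair of calls has weight $O(d^{-2})$. Our hard channels are
related to the quantum time flip~\cite{cl22}. The main new steps are
the chain expansion and the bound on backward paths, which remain
effective far beyond $d$ calls.

\section{Basics on channels and permutations}

We fix some notation; for background on quantum channels, see
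e.g.~\cite{watrous18}. A \define{channel} is a map
$A(\rho)=\sum_iA_i\rho A_i^\dagger$ whose \define{Kraus operators}
satisfy $\sum_iA_i^\dagger A_i=1$. The isometry
$\sum_iA_i\otimes\ket{i}$ is a \define{dilation} of $A$. The
\define{distance} between two channels is half the diamond norm of
their difference. If it is at most $\varepsilon$, then on any input,
possibly entangled with a reference system, the expectations of an
observable of norm $1$ differ by at most $2\varepsilon$.

The \define{switch} $\Sw(A,B)$ of two channels on $\CC^d$ is the
channel on a control qubit and a target $\CC^d$ with Kraus operators
\[
  \kb{0}{0}\otimes B_jA_i+\kb{1}{1}\otimes A_iB_j.
\]
It does not depend on the choice of Kraus operators, and it preserves
mixtures in each argument~\cite{cdpv13}.

A \define{register} is a copy of $\CC^m$. We write $g[X]$ for the
matrix $g$ acting on the register $X$, and $\bar g$, $g^T$,
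$\norm{g}_2$ for the entrywise conjugate, the transpose and the
Frobenius norm of $g$. On two registers $X,Y$, the swap and the
projector onto the maximally entangled state
$m^{-1/2}\sum_a\ket{a,a}$ are
\[
  W(X,Y)=\sum_{a,b}\kb{a}{b}\otimes\kb{b}{a},\qquad
  \Phi(X,Y)=\frac1m\sum_{a,b}\kb{a}{b}\otimes\kb{a}{b}.
\]
For three distinct registers, a direct calculation gives
\begin{align}
  \Phi(X,Z)\,\Phi(X,Y)&=m^{-1}\,W(Y,Z)\,\Phi(X,Y),\label{eq-tele}\\
  \Phi(X,Y)\,\Phi(X,Z)\,\Phi(X,Y)&=m^{-2}\,\Phi(X,Y).\label{eq-mono}
\end{align}

We also need two standard facts about the symmetric group
$\mathfrak{S}_n$; see~\cite{ov96}. Its irreducible representations
$[\alpha]$ are indexed by the Young diagrams $\alpha$ with $n$ boxes.
The \define{branching rule} says that restricting $[\alpha]$ to
$\mathfrak{S}_{n-1}$ gives the direct sum over all ways of removing a
box, and inducing it to $\mathfrak{S}_{n+1}$ gives the direct sum over
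all ways of adding one. The \define{content} of a box is its column
number minus its row number. The \define{content formula} says that
the sum of all transpositions acts on $[\alpha]$ as the sum of the
contents of the boxes of $\alpha$.

\section{Simulation with classical control}

\subsection{Programs}

\begin{definition}\rm
  A \define{program with $q$ calls} acts on its input and on a
  finite-dimensional workspace. It alternates between known quantum
  operations, which may include measurements, and calls to one of two
  unknown channels $A$ and $B$. The outcomes obtained so far determine
  the next operation, the next channel to be called, and when to stop.
  Every execution makes at most $q$ calls. The program
  \define{simulates the switch with error $\varepsilon$} if, for all
  channels $A,B$ on $\CC^d$, the channel it implements is within
  distance $\varepsilon$ of $\Sw(A,B)$.
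\end{definition}

This is the model of~\cite{bavaresco25,goldin26,li26}, namely circuits
with classical control of causal order~\cite{wechs21}. It covers the
quantum lambda calculus, if $A$ and $B$ are supplied as constants of
type $!(\qbit^n\multimap\qbit^n)$. Indeed, the term is a classical
part of the program state, and it determines the next reduction.

\subsection{The cost of the switch}

Let $Q(d,\varepsilon)$ be the least number of calls with which the
switch on $\CC^d$ can be simulated with error $\varepsilon$.

\begin{theorem}[Lower Bound]\label{thm-main}
  For every $0<\varepsilon<1/2$, there is a constant $c>0$ such that
  $Q(d,\varepsilon)\geq c\,d^2$ for all $d\geq2$.
\end{theorem}

\begin{corollary}
  For every fixed $0<\varepsilon<1/2$, we have
  $Q(d,\varepsilon)=\Theta(d^2)$.
\end{corollary}

The upper bound in the corollary is recalled in the next subsection.
The proof of the theorem occupies Sections~\ref{sec-links}
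and~\ref{sec-lower}. It starts with two routine reductions. By a
\define{circuit}, we mean a program that makes its calls in a fixed
order, applies only isometries between them, and discards its
workspace at the end.

\begin{lemma}\label{lem-normal}
  \begin{enumerate}
  \item Every program with $q$ calls is equivalent to a circuit with
    $2q$ calls.
  \item If $2\leq d'\leq d$ and $\varepsilon<1/2$, then
    $1\leq Q(d',\varepsilon)\leq Q(d,\varepsilon)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Keep the outcomes in the workspace. In each of $q$ rounds, call
  $A$ and then $B$, and give a fresh dummy argument to any call that
  the program did not ask for. Then replace the known operations by
  dilations.

  (2) Without calls, the output cannot be within distance less than
  $1/2$ of two orthogonal states, as it must be when the arguments are
  constant channels. For the second inequality, embed $\CC^{d'}$ in
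  $\CC^d$. Extend a channel on $\CC^{d'}$ by first measuring whether
  the input lies in $\CC^{d'}$, and replacing it with $\ket{0}$ if it
  does not. The extension costs one call, and on inputs in $\CC^{d'}$,
  the switch of two extensions is the switch of the original
  channels.\qed
\end{proof}

\subsection{Example: simulation by teleportation}\label{subsec-upper}

The bound $Q(d,\varepsilon)=O(d^2/\varepsilon)$ is due to
Li~\cite{li26}. For completeness, we derive it from port-based
teleportation~\cite{ih08,bk11}, which provides the following. Given
$N$ maximally entangled pairs of $d$-dimensional systems, there is a
measurement on an input system and the $N$ first halves, whose outcome
selects one of the second halves. The channel from the input to the
selected system is depolarizing, with entanglement fidelity $1-\eta$,
where $\eta\leq(d^2-1)/N$. It can therefore be written as
$\Lambda=(1-\eta)\,\id+\eta\Lambda'$ for some channel $\Lambda'$.

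Apply $A$ in advance to all the second halves. We can then perform
$A\circ\Lambda$ with no further calls, by applying a known unitary $Y$
to the target, the stored pairs and some ancillas, and discarding all
but the target. Now apply $Y$ if the control is $0$, call $B$ on the
target, and apply $Y$ if the control is $1$. This implements
\[
  \Sw(A\circ\Lambda,B)=(1-\eta)\,\Sw(A,B)+\eta\,\Sw(A\circ\Lambda',B).
\]
Hence $Q(d,\varepsilon)\leq\lceil d^2/\varepsilon\rceil+1$. Note that
$B$ is called only once. By Theorem~\ref{thm-main}, calling both
arguments repeatedly saves at most a constant factor at fixed error.

\section{Records and links}\label{sec-links}

From now on, the target space is $\CC^2\otimes\CC^m$. We call the
first factor the \define{mode} and the second the \define{data}. The
calls of a circuit are numbered $1,\ldots,k$ in the order in which
they occur.

\begin{convention}\label{con-par}
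  We fix $0<\delta\leq1$, assume that $k+1\leq(\delta m/16)^2$, and
  put $\ell=\lceil\delta m/2\rceil$ and $p_*=\lfloor\sqrt m\rfloor$.
  We take $m$ large enough, depending only on $\delta$, that
  \[
    p_*\geq3,\qquad \ell+p_*+1\leq\delta m,\qquad k\,2^{1-\ell}\leq1/5.
  \]
\end{convention}

\subsection{Runs}

Let $\Delta$ be the channel that measures the mode and replaces the
data by the maximally mixed state. One of its dilations is the
\define{recording isometry}
\[
  \ket{c,x}\ \longmapsto\ \frac1{\sqrt m}\sum_y\ket{c,y}\otimes\ket{c,x,y}.
\]
When it is used at call $s$, we name the three new systems $M_s$,
$I_s$ and $O_s$. They are the \define{mode record}, the \define{input
record} and the \define{output record} of the call.

\begin{definition}\rm
  Let $S\subseteq\{1,\ldots,k\}$. A \define{run} with recorded calls
  $S$ is a unit vector $\Psi$ obtained as follows. Initially, an
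  output record $O_0$ is maximally entangled with a register of the
  workspace. For each $s\in S$ in increasing order, we apply an
  arbitrary isometry to the workspace, and then the recording isometry
  to a subsystem of it. Finally, we apply one more isometry to the
  workspace, and designate one of its registers as the input record
  $I_0$. The records are not part of the workspace.
\end{definition}

Thus the outside world is treated as a call with number $0$, which
supplies the initial data and receives the final data.

\begin{lemma}\label{lem-fresh}
  In a run, for each $s\in S$, the record $O_s$ is maximally mixed and
  uncorrelated with the joint system formed by $O_0$, $M_s$, $I_s$ and
  the records of the earlier calls in $S$. In particular, the joint
  state of all the output records is maximally mixed.
\end{lemma}

\begin{proof}
  Just after call $s$, the record $O_s$ is maximally entangled with a
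  register of the workspace. Later isometries do not change the state
  of the existing records. The last claim follows by induction.\qed
\end{proof}

If the data returned by call $s$ is passed directly to call $t$, then
$\Phi(O_s,I_t)\Psi=\Psi$. We therefore call $\Phi(O_s,X)$ the
\define{link} from $s$ to the register $X$. These projectors are
analogous to the linking function.

\subsection{Tame vectors}

Links from different calls to the same register are not orthogonal,
and the norm of their sum can be of order $k/m$. This is large when
$k$ is of order $m^2$. However, it is only large on vectors whose
output records are unusually symmetric.

Let $n=|S|+1$, and let $\mathfrak{S}_n$ act by permuting the output
records. We abbreviate $W(O_r,O_s)$ to $W_{rs}$ and $\Phi(O_r,O_s)$ to
$\Phi_{rs}$.

\begin{definition}\rm
  A vector has \define{width at most $j$} if it lies in the sum of the
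  isotypic components whose diagrams have at most $j$ rows and at most
  $j$ columns. It is \define{tame} if it has width at most $\delta m$.
  For a run $\Psi$, we write $\Psi'$ for its orthogonal projection
  onto the vectors of width at most $\ell$.
\end{definition}

\begin{lemma}\label{lem-tame}
  \begin{enumerate}
  \item For every run, $\norm{\Psi-\Psi'}\leq2^{1-\ell}$.
  \item If $X$ is a sum of operators, each of which acts on at most
    $p_*+1$ output records and on any of the other systems, then
    $X\Psi'$ is tame.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) By Lemma~\ref{lem-fresh}, $\norm{\Psi-\Psi'}^2$ is the fraction
  of the dimension of $(\CC^m)^{\otimes n}$ taken up by the excluded
  diagrams. If $\alpha$ has a row of length at least $\ell$, then by
  the branching rule, $[\alpha]$ contains a nonzero vector fixed by
  $\mathfrak{S}_\ell$, and it is spanned by the translates of this
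  vector. So these components lie in the span of the vectors that are
  symmetric in some $\ell$ factors. Since $\ell\leq m$ and
  $n\leq\ell^2/64$, their fraction of the dimension is at most
  \[
    \binom n\ell\binom{m+\ell-1}{\ell}m^{-\ell}
    \leq\frac{(2n)^\ell}{(\ell!)^2}
    \leq\Bigl(\frac{2e^2n}{\ell^2}\Bigr)^\ell\leq4^{-\ell}.
  \]
  Long columns are treated in the same way, with antisymmetric vectors
  and the smaller dimension $\binom m\ell$.

  (2) An operator that acts on $j$ output records commutes with the
  permutations of the other $n-j$. Under these permutations, $\Psi'$
  involves only diagrams with at most $\ell$ rows and columns, and so
  does its image. By the branching rule, the image has width at most
  $\ell+j\leq\delta m$. Finally, the tame vectors form a subspace.\qed
\end{proof}

A \define{family} is a tuple of vectors $\xi=(\xi_r)$ indexed by
$S\cup\{0\}$. Its norm is given by
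$\norm{\xi}^2=\sum_r\norm{\xi_r}^2$.

\begin{lemma}\label{lem-hop}
  For every family $\xi$ of tame vectors,
  \[
    \sum_s\Bigl\|\frac1m\sum_{r\neq s}W_{rs}\,\xi_r\Bigr\|^2
    \leq\delta^2\norm{\xi}^2.
  \]
\end{lemma}

\begin{proof}
  It suffices to show that the Hermitian operator
  $H=\sum_{r\neq s}\kb{s}{r}\otimes W_{rs}$ has norm at most
  $\delta m$ on $\CC^n\otimes[\alpha]$, whenever $\alpha$ has at most
  $\delta m$ rows and columns. Let $\mathfrak{S}_n$ act on both
  factors, and let $C$ be the sum of all transpositions in this
  action. Let $C'$ act on $\ket{r}\otimes[\alpha]$ as the sum of the
  transpositions that fix $r$. Then $H=C-C'$.

  The representation $\CC^n\otimes[\alpha]$ is obtained by restricting
  $[\alpha]$ to $\mathfrak{S}_{n-1}$ and inducing back. It is thus the
  sum of the representations induced from the $[\beta]$, where $\beta$
  is $\alpha$ with one box removed. On the summand for $\beta$, the
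  operator $C'$ is the total content of $\beta$. On each irreducible
  component of this summand, $C$ is the total content of $\beta$ with
  one box added. So every eigenvalue of $H$ is the content of a box
  added to some $\beta$, and has absolute value at most $\delta m$.\qed
\end{proof}

\subsection{Unique referencing}

The next lemma says that, on tame vectors, a register is linked to at
most one call, up to a factor of $2$. The register $X$ may itself be
an output record, in which case its index is omitted from the sums.

\begin{lemma}[Unique Referencing]\label{lem-unique}
  \begin{enumerate}
  \item If the vectors $\xi_r$ are tame and $\Phi(O_r,X)\xi_r=\xi_r$,
    then $\norm{\sum_r\xi_r}^2\leq2\sum_r\norm{\xi_r}^2$.
  \item If the vectors $\Phi(O_r,X)\zeta$ are tame, then
    $\sum_r\norm{\Phi(O_r,X)\zeta}^2\leq2\norm{\zeta}^2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) For $r\neq s$, equation~(\ref{eq-tele}) gives
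  $\langle\xi_s|\xi_r\rangle=m^{-1}\bra{\xi_s}W_{rs}\ket{\xi_r}$. By
  Lemma~\ref{lem-hop} and the Cauchy--Schwarz inequality, the sum of
  these cross terms is at most $\delta\sum_r\norm{\xi_r}^2$.

  (2) Put $\xi_r=\Phi(O_r,X)\zeta$. By (1),
  $\norm{\xi}^2=\langle\zeta|\sum_r\xi_r\rangle
  \leq\sqrt2\,\norm{\zeta}\,\norm{\xi}$.\qed
\end{proof}

\subsection{The direction of paths}

For distinct $s,t\in S$, the \define{path} through $s$ and then $t$ is
the projector
\[
  \Gamma_{st}=\Phi(O_0,I_s)\,\Phi(O_s,I_t)\,\Phi(O_t,I_0).
\]
It tests that the initial data goes to call $s$, that the result goes
to call $t$, and that the result of call $t$ is returned. The path is
\define{backward} if $s>t$. The following lemma is where classical
control matters.

\begin{lemma}[Paths]\label{lem-paths}
  Let $\Psi$ be a run, and let $s$ and $t$ range over disjoint subsets
  $S_1$ and $S_2$ of its recorded calls. Then
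  \[
    \sum_{s,t}\norm{\Gamma_{st}\Psi}^2\leq5,\qquad
    \sum_{s>t}\norm{\Gamma_{st}\Psi}^2\leq22\,\delta.
  \]
\end{lemma}

\begin{proof}
  Write $\Gamma_{st}=P_sL_{st}$, where $P_s=\Phi(O_0,I_s)$ and
  $L_{st}=\Phi(O_s,I_t)\Phi(O_t,I_0)$. Applying
  Lemma~\ref{lem-unique}(2) to the sum over $s$, and then to the sum
  over $t$, we get $\sum_{s,t}\norm{L_{st}\Psi'}^2\leq4$. By
  Lemma~\ref{lem-tame}(1),
  \begin{equation}\label{eq-five}
    \sum_{s,t}\norm{L_{st}\Psi}^2\leq(2+k\,2^{1-\ell})^2\leq5.
  \end{equation}
  This proves the first inequality.

  For the second, we would like $\sum_sP_s$ to be bounded. It need not
  be, because the input records are chosen by the program, which may
  measure the initial data and pass a copy of the outcome to every
  call. We therefore damp the sum. For $s\in S_1$, let
  \[
    N_s=\sum_{r\in S_1,\ r\leq s}P_r,\qquad D_s=(1+\delta N_s)^{-1}.
  \]
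  These operators commute with $L_{st}$, since they act on different
  registers. We split $\Gamma_{st}$ as
  $P_s(1-D_s)L_{st}+P_sD_sL_{st}$.

  We have $(1-D_s)^2\leq\delta N_s$, and
  $\norm{P_sN_sP_s}\leq1+k/m^2\leq2$ by~(\ref{eq-mono}). Thus
  $\norm{P_s(1-D_s)}^2\leq2\delta$, and~(\ref{eq-five}) gives
  \begin{equation}\label{eq-part1}
    \sum_{s,t}\norm{P_s(1-D_s)L_{st}\Psi}^2\leq10\,\delta.
  \end{equation}

  For positive definite $X$ and $Y$, one has
  $X^{-1}-Y^{-1}\geq Y^{-1}(Y-X)Y^{-1}$, because the difference of the
  two sides is $ZZ^\dagger$ with $Z=X^{-1/2}-Y^{-1}X^{1/2}$. Take
  $Y=1+\delta N_s$ and $X=Y-\delta P_s$, and sum over $s$. The left
  side telescopes, so $\sum_sD_sP_sD_s\leq1/\delta$. If $s>t$, then
  $I_t$ and all the registers on which $D_sP_sD_s$ acts belong to the
  joint system of Lemma~\ref{lem-fresh}. Therefore
  \[
    \norm{P_sD_sL_{st}\Psi}^2
    \leq\bra{\Psi}D_sP_sD_s\,\Phi(O_s,I_t)\ket{\Psi}
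    =m^{-2}\bra{\Psi}D_sP_sD_s\ket{\Psi}.
  \]
  The sum of these terms over $s>t$ is at most
  $k/(\delta m^2)\leq\delta$. Together with~(\ref{eq-part1}), this
  bounds the backward paths by $2(10\delta+\delta)$.\qed
\end{proof}

\section{The lower bound}\label{sec-lower}

We now choose channels for which a simulation can succeed only by
traversing two calls in both directions.

\subsection{Channels that are hard to switch}

For $m\times m$ matrices $g,h$ of Frobenius norm $1$, let $C_{g,h}$ be
the channel on $\CC^2\otimes\CC^m$ with Kraus operators
\begin{equation}\label{eq-kraus}
  K_{ab}=\kb{0}{0}\otimes g\kb{b}{a}+\kb{1}{1}\otimes h\kb{a}{b},
  \qquad1\leq a,b\leq m.
\end{equation}
Fix $1/2\leq\tau<1$. Given three matrices $u,v,w$ of Frobenius norm
$1$, we take
\[
  A=\tau\,C_{v,u}+(1-\tau)\,\Delta,\qquad
  B=\tau\,C_{w,v^T}+(1-\tau)\,\Delta.
\]
We call the symbols $v,u,w,v^T$ \define{labels}. A call to $A$ has the
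label $v$ in mode $0$ and $u$ in mode $1$, and a call to $B$ has the
label $w$ in mode $0$ and $v^T$ in mode $1$. The two labels of a call
are \define{partners}. Let $\Pi_s^g$ be the projector on $M_s$ onto
the mode in which call $s$ has the label $g$, or zero if there is no
such mode. Let $F_s$ be the unitary that flips $M_s$ and swaps $I_s$
with $O_s$, and let $F_0=W(I_0,O_0)$.

These channels can be recovered from the records. If call $s$ has the
labels $g,h$ in modes $0,1$, define a map $T_s$ on its records by
\[
  T_s\ket{0,x,y}=\sqrt m\;\ket{x}\otimes g^T\ket{y},\qquad
  T_s\ket{1,x,y}=\sqrt m\;h^T\ket{y}\otimes\ket{x}.
\]
The recording isometry followed by $T_s$ is the dilation
$\sum_{a,b}K_{ab}\otimes\ket{a,b}$ of $C_{g,h}$. Moreover,
\begin{equation}\label{eq-gram}
  T_s^\dagger T_s=m\,\bar G_s\,(1+F_s)\,G_s^T,\qquad
  \mbox{where } G_s=\Pi_s^g\,g[O_s]+\Pi_s^h\,h[O_s].
\end{equation}
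We put $J_s=\tau\,T_s^\dagger T_s+(1-\tau)$.

Fix a circuit with $k$ calls. For $c=0,1$, let $\Psi_c$ be the run
obtained by starting the circuit with control $c$ and mode $c$, with
its data maximally entangled with $O_0$, and recording every call. The
register $I_0$ is the final data. In $\Psi_1$, we also flip the final
control and the final mode. These two vectors do not depend on
$u,v,w$. Define
\[
  f(u,v,w)=m\,\bra{\Psi_1}\,w^\dagger[O_0]\,u[I_0]\,
  J_1\cdots J_k\,F_0\,\ket{\Psi_0}.
\]

\begin{lemma}\label{lem-witness}
  If the circuit simulates the switch with error $\varepsilon$, then
  $\mathrm{Re}\,f(u,v,w)\geq\tau^2-2\varepsilon$ for all $u,v,w$ of
  Frobenius norm $1$.
\end{lemma}

\begin{proof}
  Write $\ket{g}=\sum_{z,x}g_{zx}\ket{z,x}$, a state of a reference
  register and the data. Consider the inputs
  $\psi_\pm=(\ket{0,0}\ket{u}\pm\ket{1,1}\ket{w})/\sqrt2$, where the
  first two qubits are the control and the mode. Let $Z$ be the
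  observable that flips both qubits and swaps the reference with the
  data.

  We first evaluate $Z$ on the output of the switch. Take the Kraus
  operator with indices $a,b$ from $C_{v,u}$, and the one with indices
  $a',b'$ from $C_{w,v^T}$. Then
  \begin{align*}
    \ket{0,0}\ket{u}&\ \longmapsto\
      v_{a'b}\,\ket{0,0}\otimes u\ket{a}\otimes w\ket{b'},\\
    \ket{1,1}\ket{w}&\ \longmapsto\
      v_{a'b}\,\ket{1,1}\otimes w\ket{b'}\otimes u\ket{a}.
  \end{align*}
  These two vectors are exchanged by $Z$. A Kraus operator of $\Delta$
  selects one mode, so it annihilates one summand of $\psi_\pm$ and
  contributes nothing. The expectation of $Z$ on the input $\psi_\pm$
  is therefore $\pm\tau^2$.

  We now turn to the circuit. Applying
  $\sqrt\tau\,T_s\oplus\sqrt{1-\tau}$ to the records of call $s$ turns
  that call into a dilation of $A$ or $B$, and the Gram operator of
  this map is $J_s$. Applying $\sqrt m\,u$ or $\sqrt m\,w$ to $O_0$
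  turns the initial state into $\ket{u}$ or $\ket{w}$. Since
  $F_0\,u[O_0]=u[I_0]\,F_0$, the number $f$ is the matrix element of
  $Z$ between the purified outputs for $\ket{1,1}\ket{w}$ and
  $\ket{0,0}\ket{u}$. The expectations of $Z$ on $\psi_+$ and $\psi_-$
  thus differ by $2\,\mathrm{Re}\,f$, and each is within
  $2\varepsilon$ of its value for the switch.\qed
\end{proof}

\subsection{Patterns and chains}

We will show that $f$ is small on average when $u,v,w$ are independent
and uniformly distributed on the unit sphere. The average is computed
by integration by parts. This moves the factor $w^\dagger$ onto some
call, where it leaves another conjugated matrix, which is moved onto a
further call, and so on. The following definition describes the
resulting terms.

\begin{definition}\rm
  Put $h_0=w^T$. A \define{pattern} of length $p\geq0$ is a sequence
  of labels $\sigma=(g_1,h_1,\ldots,g_p,h_p)$ such that $g_i$ is
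  $h_{i-1}$ or its transpose, and $h_i$ is $g_i$ or its partner. Step
  $i$ is an \define{exchange step} if $g_i=h_{i-1}$, and a
  \define{link step} otherwise. Let
  \[
    E_i(r,s)=\begin{cases}
      W_{rs}/m&\mbox{if }g_i=h_{i-1},\\
      \Phi_{rs}&\mbox{otherwise,}
    \end{cases}
    \qquad
    V_i(s)=\begin{cases}
      \Pi_s^{g_i}&\mbox{if }h_i=g_i,\\
      F_s\,\Pi_s^{g_i}&\mbox{otherwise.}
    \end{cases}
  \]
  A \define{chain} is a tuple $\mathbf r=(r_1,\ldots,r_p)$ of distinct
  calls in $\{1,\ldots,k\}$. With $r_0=0$, its operator is
  \[
    X_{\sigma,\mathbf r}=V_p(r_p)\,E_p(r_{p-1},r_p)\cdots
    V_1(r_1)\,E_1(r_0,r_1)\,F_0.
  \]
\end{definition}

There are at most $4^p$ patterns of length $p$. The operator
$X_{\sigma,\mathbf r}$ has norm at most $1$, and it does not depend on
the values of $u,v,w$. Writing $J_{\setminus\mathbf r}$ for the
product of the $J_s$ over the calls outside $\mathbf r$, we define
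\begin{align*}
  \opn_\sigma&=m\,\tau^p\sum_{\mathbf r}\bra{\Psi_1}\,
    \bar h_p[O_{r_p}]\,u[I_0]\,J_{\setminus\mathbf r}\,
    X_{\sigma,\mathbf r}\,\ket{\Psi_0},\\
  \cls_\sigma&=\tau^p\sum_{\mathbf r}\bra{\Psi_1}\,
    \Phi(O_{r_p},I_0)\,J_{\setminus\mathbf r}\,
    X_{\sigma,\mathbf r}\,\ket{\Psi_0}\qquad\mbox{if }h_p=u,
\end{align*}
and $\cls_\sigma=0$ if $h_p$ is any other symbol. These are
polynomials in the entries of $u,v,w$ and their conjugates. For the
empty pattern, $\opn_\sigma=f$.

\begin{lemma}[Expansion]\label{lem-expand}
  For independent uniform $u,v,w$ of Frobenius norm $1$,
  \[
    |\Ex f|\ \leq\ \sum_{|\sigma|<p_*}\sup|\cls_\sigma|
    +\sum_{|\sigma|=p_*}\sup|\opn_\sigma|,
  \]
  where $|\sigma|$ is the length of $\sigma$, and the suprema are over
  all $u,v,w$ of Frobenius norm at most $1$.
\end{lemma}

\begin{proof}
  Let $\nu_j$ be the distribution of the first $m^2$ coordinates $z$
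  of a uniform unit vector in $\CC^{m^2+j}$. For multi-indices
  $\kappa,\kappa'$, the mean of $z^\kappa\bar z^{\kappa'}$ is zero
  unless $\kappa=\kappa'$, in which case it is
  $\kappa!/\prod_{0\leq i<|\kappa|}(m^2+j+i)$; see
  \cite[Section~1.4]{rudin80}. By comparing monomials, we find that
  for every polynomial $R$ in $z$ and $\bar z$,
  \begin{equation}\label{eq-parts}
    \Ex_{\nu_j}[\,\bar z_iR\,]
    =\frac1{m^2+j}\,\Ex_{\nu_{j+1}}[\,\partial R/\partial z_i\,],
  \end{equation}
  where the derivative treats $\bar z$ as a constant. Call a
  distribution of $(u,v,w)$ \define{admissible} if it is a product of
  three distributions of the form $\nu_j$. We claim that for each
  pattern $\sigma$ and each admissible $\nu$, there are an admissible
  $\nu'$ and a number $0<\theta\leq1$ such that
  \begin{equation}\label{eq-step}
    \Ex_\nu\,\opn_\sigma=\theta\;\Ex_{\nu'}\Bigl[\cls_\sigma
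    +\sum_{\sigma'}\opn_{\sigma'}\Bigr],
  \end{equation}
  where $\sigma'$ ranges over the extensions of $\sigma$ by one step.

  To see this, consider the term of a chain $\mathbf r$, and put
  $h=h_p$ and $r=r_p$. Write
  $\bar h[O_r]=\sum_{a,b}\bar h_{ab}\kb{a}{b}[O_r]$, and
  apply~(\ref{eq-parts}) to whichever of $u,v,w$ underlies $h$. With
  $\theta=m^2/(m^2+j)$, this replaces $\bar h[O_r]$ by
  $\theta m^{-2}\mathcal D$, where
  \[
    \mathcal D=\sum_{a,b}\kb{a}{b}[O_r]\,\frac{\partial}{\partial h_{ab}}.
  \]
  For any other register $Y$, we have $\mathcal D\,h^T[Y]=W(O_r,Y)$
  and $\mathcal D\,h[Y]=m\,\Phi(O_r,Y)$. The product rule now gives
  two kinds of terms.
  \begin{itemize}
  \item The derivative acts on $u[I_0]$. This is nonzero only if
    $h=u$. The scalar factors $m\cdot\theta m^{-2}\cdot m$ combine to
    $\theta$, and we obtain the term of $\mathbf r$ in
    $\theta\,\cls_\sigma$.
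  \item The derivative acts on $J_s$, for a call $s$ outside
    $\mathbf r$. By~(\ref{eq-gram}), only $G_s^T$ is differentiated,
    and
    \[
      m^{-2}\,\mathcal D J_s=\tau\,\bar G_s\,(1+F_s)
      \bigl(\Pi_s^{h}\,W_{rs}/m+\Pi_s^{h^T}\,\Phi_{rs}\bigr).
    \]
    The choice of a summand in the last factor determines $g_{p+1}$.
    The choice of $1$ or $F_s$ determines $h_{p+1}$, and $\bar G_s$
    then acts as $\bar h_{p+1}[O_s]$. We obtain the terms of the chain
    $(r_1,\ldots,r_p,s)$ in $\theta\sum_{\sigma'}\opn_{\sigma'}$.
  \end{itemize}
  This proves~(\ref{eq-step}). The lemma follows by applying it $p_*$
  times, starting from the empty pattern and
  $\nu_0\times\nu_0\times\nu_0$.\qed
\end{proof}

\subsection{Elimination of long chains}

We next estimate the sum over all chains of a given pattern in an
arbitrary run. An exchange step costs a factor $\delta$, and a link
step costs only a constant. The labels were chosen so that two
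consecutive link steps after the first also cost a factor $\delta$.

\begin{lemma}\label{lem-long}
  Let $\Psi$ be a run with recorded calls $S$, and let $\sigma$ be a
  pattern of length $p$, where $3\leq p\leq p_*$. For $s\in S$, let
  $\xi_s$ be the sum of the vectors $X_{\sigma,\mathbf r}\Psi$ over
  the chains in $S$ with $r_p=s$. Then
  \begin{align*}
    \Bigl\|\sum_s\Phi(O_s,I_0)\,\xi_s\Bigr\|
      &\leq2\,(4\delta^{1/4})^p+k^p\,2^{1-\ell},\\
    \sum_s\norm{\xi_s}&\leq\sqrt k\,(4\delta^{1/4})^p+k^p\,2^{1-\ell}.
  \end{align*}
\end{lemma}

\begin{proof}
  There are at most $k^p$ chains, so by Lemma~\ref{lem-tame}(1),
  replacing $\Psi$ by $\Psi'$ changes either left side by at most
  $k^p2^{1-\ell}$. We make this replacement. By
  Lemma~\ref{lem-tame}(2), all the vectors below are then tame. It
  suffices to prove that $\norm{\xi}\leq(4\delta^{1/4})^p$. The two
  claims will follow by Lemma~\ref{lem-unique}(1) and by the
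  Cauchy--Schwarz inequality, respectively.

  We first remove the condition that the calls be distinct, using the
  standard device of a Riesz product. Let $\omega_s=2e^{i\phi_s}$,
  where the angles $\phi_s$ are independent with density
  $(1+\cos\phi)/2\pi$. Then $\Ex\,\omega_s=1$, and $\Ex\,\omega_s^j=0$
  for $j\geq2$. Hence the mean of $\omega_{r_1}\cdots\omega_{r_p}$ is
  $1$ if the indices are distinct, and $0$ otherwise. Define operators
  on families by
  \[
    (\mathbf E_i\zeta)_s=\sum_{r\neq s}E_i(r,s)\,\zeta_r,\qquad
    (\mathbf V_i\zeta)_s=\omega_sV_i(s)\,\zeta_s\ \ (s\neq0),\qquad
    (\mathbf V_i\zeta)_0=0.
  \]
  Let $\zeta^0$ be the family with $F_0\Psi'$ at index $0$ and zero
  elsewhere. Then $\xi$ is the mean of
  $\mathbf V_p\mathbf E_p\cdots\mathbf V_1\mathbf E_1\zeta^0$. This
  remains true if we delete from the product any terms in which a call
  is repeated.

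  Each $\mathbf V_i$ multiplies the norm by at most $2$. In an
  exchange step, $\mathbf E_i$ multiplies it by at most $\delta$, by
  Lemma~\ref{lem-hop}. In a link step, it multiplies it by at most
  $2$, since the two parts of Lemma~\ref{lem-unique} give
  \[
    \sum_s\Bigl\|\sum_{r\neq s}\Phi_{rs}\zeta_r\Bigr\|^2
    \leq2\sum_{r\neq s}\norm{\Phi_{rs}\zeta_r}^2\leq4\norm{\zeta}^2.
  \]
  So every step multiplies the norm by at most $4$.

  Now group the steps into the pairs $(2,3),(4,5),\ldots$ A pair that
  contains an exchange step multiplies the norm by at most $8\delta$.
  Suppose that both steps of the pair $(i,i+1)$ are link steps. The
  only labels whose transposes are labels are $v$ and $v^T$. As
  $i\geq2$, both $g_i$ and $h_i$ are among these two. They are not
  partners, so $h_i=g_i$, and $V_i(s)$ is a projector on the mode
  record alone. We delete from $\mathbf E_{i+1}\mathbf V_i\mathbf E_i$
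  the terms with $r_{i+1}=r_{i-1}$. What remains sends $\zeta$ to the
  family
  \[
    \eta_t=\sum_{s\neq0,t}\omega_sV_i(s)\,\Phi_{st}
    \sum_{r\neq s,t}\Phi_{rs}\,\zeta_r.
  \]
  We apply Lemma~\ref{lem-unique}(1) and equation~(\ref{eq-tele}),
  then Lemma~\ref{lem-hop} for each fixed $s$, and then
  Lemma~\ref{lem-unique}(2):
  \begin{align*}
    \norm{\eta}^2
    &\leq8\sum_s\sum_{t\neq s}\Bigl\|\frac1m\sum_{r\neq s,t}
      W_{rt}\,\Phi_{rs}\,\zeta_r\Bigr\|^2\\
    &\leq8\,\delta^2\sum_s\sum_{r\neq s}\norm{\Phi_{rs}\zeta_r}^2
    \ \leq\ 16\,\delta^2\norm{\zeta}^2.
  \end{align*}
  Including $\mathbf V_{i+1}$, this pair also multiplies the norm by
  at most $8\delta$.

  The number of pairs is $\lfloor(p-1)/2\rfloor$, which is at least
  $p/4$ for $p\geq3$. Hence $\norm{\xi}\leq4^p\delta^{p/4}$.\qed
\end{proof}

\subsection{The linear chains}

It remains to consider the patterns of length at most $2$ that end in
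$u$. Since $g_1=w$ and $h_1\in\{w,v^T\}$, there is exactly one, namely
$\sigma_2=(w,v^T,v,u)$. Its nonzero terms consist of one call $t$ to
$B$ and one call $s$ to $A$.

\begin{lemma}\label{lem-linear}
  For any vectors $\zeta_0$ and $\zeta_1$,
  \[
    |\bra{\zeta_1}\Phi(O_s,I_0)\,X_{\sigma_2,(t,s)}\ket{\zeta_0}|
    \leq\norm{\Gamma_{ts}\zeta_1}\,\norm{\Gamma_{st}\zeta_0}.
  \]
\end{lemma}

\begin{proof}
  Moving the three flips to the left, we find
  \[
    \Phi(O_s,I_0)\,F_s\Pi_s^v\,\Phi_{ts}\,F_t\Pi_t^w\,\Phi_{0t}\,F_0
    =F_0F_sF_t\,\Pi_s^v\Pi_t^w\,\Gamma_{st}.
  \]
  The projector $\Gamma_{st}$ commutes with the mode projectors, and
  $F_0F_sF_t\,\Gamma_{st}=\Gamma_{ts}\,F_0F_sF_t$. So the operator is
  a contraction with $\Gamma_{ts}$ on its left and $\Gamma_{st}$ on
  its right.\qed
\end{proof}

One of the two paths in this lemma is backward. We can now put the
pieces together.

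\begin{proofof}{the Lower Bound Theorem}
  Choose $1/2\leq\tau<1$ with $\tau^2>2\varepsilon$, and put
  $\mu=\tau/(1-\tau)\geq1$. Choose $\delta$ so small that
  $\gamma=16\mu\delta^{1/4}$ satisfies $\gamma\leq1/2$ and
  $3\gamma^2<\tau^2-2\varepsilon$. Suppose that a circuit simulates
  the switch on $\CC^2\otimes\CC^m$ with error $\varepsilon$, where
  $m$ and the number $k$ of calls are as in Convention~\ref{con-par}.
  We bound the terms in Lemma~\ref{lem-expand}, for fixed $u,v,w$ of
  Frobenius norm at most $1$.

  We first absorb the factors $J_s$ into the runs. Let $S$ be a random
  set that contains each call independently with probability $1-\tau$,
  and let $T_{\setminus S}=\bigotimes_{s\notin S}T_s$. By the
  definition of $J_s$, for every chain $\mathbf r$ of length $p$,
  \[
    \tau^pJ_{\setminus\mathbf r}=\mu^p\;\Ex_S\bigl[\,
    1_{\mathbf r\subseteq S}\;T_{\setminus S}^\dagger T_{\setminus S}\,\bigr].
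  \]
  Put $\Psi_c^S=T_{\setminus S}\Psi_c$. For a pattern that ends in
  $u$, we get
  \[
    \cls_\sigma=\mu^p\;\Ex_S\sum_{\mathbf r\subseteq S}
    \bra{\Psi_1^S}\Phi(O_{r_p},I_0)\,X_{\sigma,\mathbf r}\ket{\Psi_0^S}.
  \]
  The same formula holds for $\opn_\sigma$ and any pattern, with
  $m\,\bar h_p[O_{r_p}]\,u[I_0]$ in place of $\Phi(O_{r_p},I_0)$. This
  operator has norm at most $m$.

  In $\Psi_c^S$, each call outside $S$ applies the map
  $K=\sum_{a,b}K_{ab}\otimes\ket{a,b}$ given by~(\ref{eq-kraus}). We
  have $K^\dagger K=\norm{g}_2^2\kb{0}{0}+\norm{h}_2^2\kb{1}{1}\leq1$.
  So $K$ becomes an isometry if we add the term
  $(1-K^\dagger K)^{1/2}\otimes\ket{\bot}$, where $\ket{\bot}$ is a
  new basis vector. It follows that $\Psi_c^S$ is the image of a run
  with recorded calls $S$ under a projector that acts only on the
  workspace. This projector commutes with all operators on the
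  records. Hence the bounds of Lemmas~\ref{lem-paths}
  and~\ref{lem-long} hold for $\Psi_c^S$.

  For the pattern $\sigma_2$, apply Lemma~\ref{lem-linear} and split
  the sum according to whether $s<t$ or $s>t$. In the first part
  $\Gamma_{ts}$ is backward, and in the second part $\Gamma_{st}$ is
  backward. By the Cauchy--Schwarz inequality and
  Lemma~\ref{lem-paths},
  \[
    |\cls_{\sigma_2}|\leq2\mu^2\sqrt{5\cdot22\,\delta}
    \leq21\mu^2\sqrt\delta\leq\gamma^2.
  \]
  For the at most $4^p$ patterns of each length $p\geq3$, we use
  Lemma~\ref{lem-long}. Lemmas~\ref{lem-witness} and~\ref{lem-expand}
  then give
  \[
    \tau^2-2\varepsilon\ \leq\ \gamma^2+\sum_{p\geq3}2\gamma^p
    +m\sqrt k\,\gamma^{p_*}+p_*\,m\,(4\mu k)^{p_*}\,2^{1-\ell}.
  \]
  The first two terms add up to at most $3\gamma^2$. The last two tend
  to $0$ as $m\to\infty$, uniformly in the circuit, because
  $k\leq m^2$, $p_*=\lfloor\sqrt m\rfloor$ and $\ell\geq\delta m/2$.
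  For large $m$, this contradicts the choice of $\delta$.

  Thus, once $m$ exceeds a bound that depends only on $\varepsilon$,
  every simulating circuit has $k+1>(\delta m/16)^2$. By
  Lemma~\ref{lem-normal}, we get
  $2Q(d,\varepsilon)+1>(\delta\lfloor d/2\rfloor/16)^2$ for all large
  $d$. The finitely many remaining dimensions are covered by
  $Q(d,\varepsilon)\geq1$.\qed
\end{proofof}

\subsection{Some consequences}

\begin{corollary}
  For fixed $0<\varepsilon<1/2$, the bound $\Omega(d^2)$ remains true
  if the simulation is required to work only when $A=B$. It also
  remains true for the expected number of calls, on the worst channels
  and input, of a program whose executions may be arbitrarily long.
\end{corollary}

\begin{proof}
  Given $A$ and $B$, let $C$ be the channel on $\CC^2\otimes\CC^d$
  with Kraus operators $\kb{1}{0}\otimes A_i$ and
  $\kb{0}{1}\otimes B_j$. A call to $C$ costs one classically
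  controlled call to $A$ or $B$. Copy the control into the extra qubit
  with a controlled-not gate, apply $\Sw(C,C)$, and undo the copy. The
  result is $\Sw(A,B)$. Since the proof of Lemma~\ref{lem-normal}(2)
  respects the promise that the channels are equal, the first claim
  follows.

  If the expected number of calls is at most $q$, fix $\eta>0$ with
  $\varepsilon+\eta<1/2$, and stop the program after
  $\lceil q/\eta\rceil$ calls. By Markov's inequality, this adds at
  most $\eta$ to the error.\qed
\end{proof}

Our last application concerns the dilation problem studied by
Goldin~\cite{goldin26}. A \define{dilation simulator} with error
$\varepsilon$ is a program with memory that makes calls to a channel
$A$ on $\CC^d$ and answers two successive queries. For every $A$,
there must be a distribution over dilations $V$ of $A$ such that, in
every experiment, replacing the simulator by two uses of one randomly
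chosen $V$ changes the final state by at most $\varepsilon$ in trace
distance.

\begin{corollary}
  For fixed $0<\varepsilon<1/2$, the least number of calls made by a
  dilation simulator with error $\varepsilon$ is $\Theta(d^2)$.
\end{corollary}

\begin{proof}
  Two uses of any dilation $V$ of $A$, with a call to $B$ on the
  target between them, implement the switch~\cite{yoshida25}. Namely,
  if the control is $0$, give the target to the first use and a dummy
  $\ket{0}$ to the second. If it is $1$, do the opposite, and exchange
  the two environments at the end. In both cases, the dummy and its
  environment end in the state $V\ket{0}$. A simulator with $q$ calls
  therefore gives $Q(d,\varepsilon)\leq q+1$.

  For the upper bound, we use the theorem
  of~\cite{girardi25,yoshida25} that any number of parallel calls to
  $A$ can be converted exactly into the same number of parallel calls
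  to one random dilation $V$. Apply $V$ in this way to the second
  halves of $2N$ entangled pairs, where
  $N=\lceil2d^2/\varepsilon\rceil$. Then answer each query by
  port-based teleportation with $N$ pairs, as in
  Section~\ref{subsec-upper}.\qed
\end{proof}

\section{Conclusion and further work}

We have shown that a program with classical control needs
$\Theta(d^2)$ calls to simulate the quantum switch with any fixed
error strictly between $0$ and $1/2$. Since the cost is infinite at
error $0$ and at most $2$ at error $1/2$, its order of growth is now
known for every fixed error. The proof shows that a small multiple of
$d^2$ calls to the hard channels leaves only the linear chains with
much to contribute, and that these are ruled out by the direction of
time.

Several questions remain. We have made no attempt to optimize the
constant in Theorem~\ref{thm-main}, and our argument does not
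determine how the cost grows as $\varepsilon$ tends to $0$. One may
also ask for the cost of a switch of many channels, as a function of
their number. Finally, our test uses the target and a reference system
as well as the control qubit. It would be interesting to know the
optimal exponent when only the final state of the control qubit has to
be reproduced.

\end{document}
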